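\documentclass[a4paper,aps,showpacs,amssymb,amsmath]{revtex4}

\begin{document}

\title{Competition Among Companies: Global Convergence and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze markets in which any number of companies, each limited by its own intracompetition, share any number of substitutable resources. We prove that the market settles to a stationary state from every positive initial condition, provided that each company's growth rate is convex, and its growth per unit of intake is concave, in the reciprocal of the wealth it can reach. No restriction is placed on the costs or on the strength of intracompetition. The result covers the model of Kuperman and Wio for all parameter values, and gives its exact extinction thresholds and the largest possible number of changes in its ranking. It also covers arbitrary mixtures of the Monod, Contois, Beddington--DeAngelis, Crowley--Martin and Hassell--Varley laws. The convexity condition is sharp. For intracompetitive losses $\gamma n^p/M^q$ per unit size, with Monod rivals allowed, convergence is guaranteed for all $p>0$ when $0\le q\le1$, while stable cycles occur for every $q>1$.
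\end{abstract}

\pacs{89.65.Gh, 87.23.Cc, 05.45.-a}

\maketitle

\section{Introduction}

Population dynamics has supplied econophysics with simple models of firms that live on a common source of wealth. In one of them, Kuperman and Wio \cite{KW} gave each company an intracompetitive loss that grows with its size and falls with the available wealth. Integrating the equations for four companies, they found coexistence, repeated changes of ranking, and the successive extinction of rivals as one company becomes more efficient. They left open the behavior for general $N$, and whether the stationary state is always reached.

Our aim is to settle these questions, and to find which property of the growth laws is responsible for the answer.

In ecology the corresponding system is the chemostat. Without intracompetition, Hsu \cite{Hsu} proved global convergence for one resource, Monod growth and arbitrary death rates. His Lyapunov method was extended to other laws that satisfy suitable inequalities \cite{WL,SM}. Some such condition is needed, since Shi and Wu \cite{SW} have recently constructed a periodic solution with two species and increasing growth laws. Intracompetition has been studied through crowding terms \cite{WL2,DAS} and through density-dependent uptake \cite{LMR,LM}. For general increasing laws, global stability is known when crowding is strong enough \cite{DAS,KTVW} or when all removal rates equal the dilution rate \cite{LMR}. The result closest to ours is that of Lobry and Mazenc \cite{LM}, who treat one resource and distinct removal rates under further technical hypotheses. For several substitutable resources, Lyapunov functions are available when the uptake is linear \cite{BMW,CJM}.

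We give a criterion that is checked for one company at a time and does not involve the stationary state. It allows several resources, saturating uptake, distinct costs and arbitrarily weak intracompetition simultaneously. To our knowledge, the resulting theorem is new already for the model of Ref.~\cite{KW}, and for one resource with a mixture of the standard density-dependent laws. It does not contain all the earlier criteria, some of which admit other laws at the price of restricting the parameters.

Section II presents the model and its stationary solutions. In Section III we prove convergence, deduce the thresholds and rankings, and show that the convexity condition cannot be removed. Section IV contains the conclusions.

\section{The Model}

Let $n_j$ be the size of company $j=1,\dots,N$ and $M$ the available wealth. The equations of Ref.~\cite{KW} are
\begin{equation}\label{kw}
\dot n_j=(\beta_jM-\alpha_j)n_j-\gamma_j\frac{n_j^2}{M},\qquad
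\dot M=Q-\Big(G+\sum_k\beta_kn_k\Big)M ,
\end{equation}
with positive constant parameters. Wealth is produced at rate $Q$ and degraded at rate $G$, while $\beta_j$, $\alpha_j$ and $\gamma_j$ measure intake, costs and intracompetition.

We generalize this to $L$ resources $M_1,\dots,M_L$. Company $j$ has access to the wealth
\[
R_j=\sum_\ell c_{j\ell}M_\ell ,
\]
where $c_{j\ell}\ge0$ and no row of the matrix vanishes. It grows at the relative rate $g_j(R_j,n_j)$. Its total intake is $u_j(R_j,n_j)$, of which the fraction $\sigma_{j\ell}=c_{j\ell}M_\ell/R_j$ comes from resource $\ell$. Thus
\begin{equation}\label{gen}
\dot n_j=n_j\,g_j(R_j,n_j),\qquad
\dot M_\ell=Q_\ell-G_\ell M_\ell-\sum_j\sigma_{j\ell}\,u_j(R_j,n_j),
\end{equation}
with $Q_\ell,G_\ell>0$. In ecological terms the resources are perfectly substitutable, and all companies agree on their relative values.

The functions $g(R,n)$ and $u(R,n)$ are taken continuous for $R>0$, $n\ge0$ and continuously differentiable for $n>0$, with $u(R,0)=0$. We call a company \emph{admissible} if it has the following properties.

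\smallskip\noindent
(A1) For $n>0$, $\partial_Rg>0$ and $\partial_Ru\ge0$. As functions of $n$, $g$ is nonincreasing and $u$ is strictly increasing.

\smallskip\noindent
(A2) There are constants $Y,d>0$ with $ng\le Yu-dn$. The ratio $u/R$ is bounded on bounded sets. At every $R$ with $g(R,0)\le0$, the ratio $u/(n\,\partial_Rg)$ stays bounded as $n\to0$.

\smallskip\noindent
(A3) For each $n>0$, $g$ is convex and $g/u$ is concave as a function of $w=1/R$.

\smallskip
The first two properties express monotonicity, the need of income for growth, and mild regularity. The essential one is (A3). To see how much it allows, consider
\begin{equation}\label{fam}
u=\frac{nR}{A(n)+B(n)R},\qquad g=\frac{YR}{A(n)+B(n)R}-\alpha-\gamma\frac{n^p}{R^q},
\end{equation}
with $Y,\alpha,p>0$ and $\gamma\ge0$, in the following cases:

\smallskip\noindent
a) linear intake, $A=1/\beta$ and $B=0$, with $0\le q\le1$. Equations (\ref{kw}) have $Y=p=q=1$;

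\noindent
b) positive constants $A,B$ (Monod), or $A=A_0+A_1n$ with $B$ constant (Beddington--DeAngelis), or $A$ and $B$ both proportional to $1+cn$ (Crowley--Martin), with $q=0$ or $1$;

\noindent
c) $A=A_1n^\theta$ with $0<\theta\le1$ and constant $B>0$ (Hassell--Varley, or Contois for $\theta=1$), with $q=0$ or $1$. Here we assume $Y/B>\alpha$, that is, the maximal income exceeds the costs.

\smallskip
All these companies are admissible. Property (A1) holds because $A$ and $B$ are nondecreasing and $(A+BR)/n$ is strictly decreasing in $n$. For (A2) we take $d=\alpha$ and note that $u/R\le n/A$. In a) and b) we have $u/(n\partial_Rg)\le R(A+BR)/(YA)$, and in c) we have $g(R,0)>0$. Finally,
\[
g=\frac{Y}{Aw+B}-\alpha-\gamma n^pw^q,\qquad
\frac{ng}{u}=Y-(\alpha+\gamma n^pw^q)(Aw+B).
\]
The first expression is convex in $w$ for $0\le q\le1$. The second is concave if $B=0$ or $q\in\{0,1\}$.

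As usual, a stationary solution $(n^*,M^*)$ is called \emph{saturated} if no absent company can invade it, that is, if $g_j(R_j^*,0)\le0$ whenever $n_j^*=0$. For Eqs.~(\ref{kw}) we introduce the break-even levels $\lambda_j=\alpha_j/\beta_j$. A company is ``stronger'' in the sense of Ref.~\cite{KW} when its $\lambda_j$ is smaller. With $x_+=\max(x,0)$, the saturated state is given by
\begin{equation}\label{stat}
n_j^*=\frac{\beta_j}{\gamma_j}M^*(M^*-\lambda_j)_+,\qquad
F(M^*)=Q,\qquad
F(M)=GM+M^2\sum_j\frac{\beta_j^2}{\gamma_j}(M-\lambda_j)_+ .
\end{equation}
It is unique because $F$ increases strictly from $0$ to $\infty$.

\section{Analytical Results}

\subsection{Convergence}

\noindent\textbf{Theorem 1.} \emph{Let all companies in Eqs.~(\ref{gen}) be admissible, with $N$, $L$, $c_{j\ell}$, $Q_\ell$ and $G_\ell$ arbitrary. Then every solution with positive initial data converges to a saturated state, and every saturated state is Lyapunov stable. All saturated states have the same $M^*$, and the same $n_j^*$ for each company whose $g_j$ is strictly decreasing in $n$. If this is the case for all companies, the saturated state is unique and globally asymptotically stable.}

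\smallskip
For the resources we use the logarithmic Lyapunov function of Volterra and Hsu \cite{Hsu}. For the companies we use integral terms, as in Refs.~\cite{Har,LM,Kor}. The new ingredient is the choice of integrand, which takes different forms below and above the stationary size.

\smallskip
\noindent\textbf{Lemma 1.} \emph{Let a company be admissible. Let $R^*>0$ and $n^*\ge0$ satisfy $g(R^*,n^*)\le0$, with equality if $n^*>0$, and put $u^*=u(R^*,n^*)$. There is a continuous function $W$ on $(0,\infty)$, with the sign of $n-n^*$, such that}
\begin{equation}\label{key}
W(n)\,g(R,n)\le\Big(1-\frac{R^*}{R}\Big)\big[u(R,n)-u^*\big]\qquad\text{for all }R,n>0 .
\end{equation}
\emph{If $n^*=0$, then $W(n)/n$ is bounded near $0$.}

\smallskip
\noindent\emph{Proof.} Fix $n>0$ and regard $g$ and $u$ as functions of $z=1-R^*/R$. This variable is affine in $1/R$, so $g$ is convex and $g/u$ is concave in $z$. Denote the values at $z=0$ by $g_0,u_0$, and the derivatives there by $g_0'>0$, $u_0'\ge0$. Since $u$ is nondecreasing in $z$, we have $z(u-u_0)\ge0$.

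If $n\le n^*$, then $g_0\ge0$ and $u_0\le u^*$. We set
\[
W=\frac{u_0-u^*}{g_0'}\le0 .
\]
Convexity gives $g\ge g_0+g_0'z\ge g_0'z$. Hence $Wg\le(u_0-u^*)z\le(u-u^*)z$.

If $n>n^*$, then $g_0\le0$ and $u_0>u^*$. We set
\[
W=\frac{u_0-u^*}{k}>0,\qquad k=g_0'-\frac{g_0u_0'}{u_0}\ge g_0' .
\]
The derivative of $g/u$ at $z=0$ is $k/u_0$, so concavity gives $g/u\le(g_0+kz)/u_0\le kz/u_0$. Hence
\[
Wg\le(u_0-u^*)\frac{u}{u_0}\,z=(u-u^*)z-\frac{u^*}{u_0}\,z(u-u_0)\le(u-u^*)z .
\]

Both formulas for $W$ are continuous in $n$, and they vanish at $n^*$ when $n^*>0$. The sign of $W$ is strict elsewhere because $u$ is strictly increasing in $n$. If $n^*=0$, then $0<W\le u_0/g_0'=O(n)$ by (A2). $\square$

\smallskip
\noindent\emph{Proof of Theorem 1.} We proceed in four steps.

\emph{1. Bounds.} Choose $Y$ and $d$ in (A2) common to all companies, with $d\le\min_\ell G_\ell$. Since $\sum_\ell\sigma_{j\ell}=1$, the quantity $Z=Y\sum M_\ell+\sum n_j$ satisfies $\dot Z\le Y\sum Q_\ell-dZ$. Solutions are therefore bounded. Then $u_j/R_j$ is bounded, so $\dot M_\ell\ge Q_\ell-CM_\ell$ for a constant $C$, and $M_\ell$ stays away from zero. It follows that $g_j$ is bounded and that $n_j$ cannot vanish in finite time. Each positive solution thus exists for all $t\ge0$, in a compact subset of $\{n_j\ge0,\ M_\ell>0\}$.

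\emph{2. Existence of a saturated state.} Consider the box $[0,\bar n]^N\times[\underline M,\bar M]^L$. We take $\bar n>Y\sum Q_\ell/d$ and $\bar M>\max Q_\ell/G_\ell$, and then $\underline M>0$ so small that $\dot M_\ell>0$ on the face $M_\ell=\underline M$. Let $X$ be the field with components $(g_j,\dot M_\ell)$, and $\Pi$ the nearest-point projection on the box. By Brouwer's theorem, $x\mapsto\Pi(x+X(x))$ has a fixed point. There each component of $X$ is zero, or is negative with its variable at the lower end, or is positive with its variable at the upper end. Our choices force $\dot M_\ell=0$ for all $\ell$, whence $\sum u_j\le\sum Q_\ell$. If $n_j=\bar n$, then $g_j\ge0$, and (A2) gives $d\bar n\le Y\sum Q_\ell$, which is false. Hence $g_j\le0$, with equality if $n_j>0$, and the point is saturated.

\emph{3. Lyapunov function.} Let $(n^*,M^*)$ be any saturated state, and let $W_j$ be given by Lemma 1. We define
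\begin{equation}\label{V}
V=\sum_\ell\Big(M_\ell-M_\ell^*-M_\ell^*\ln\frac{M_\ell}{M_\ell^*}\Big)+\sum_j\int_{n_j^*}^{n_j}\frac{W_j(\nu)}{\nu}\,d\nu .
\end{equation}
Each term is finite, vanishes at the stationary value of its variable, and increases strictly away from it. Subtracting the stationary equations gives
\[
\dot M_\ell=-G_\ell(M_\ell-M_\ell^*)-\sum_j(\sigma_{j\ell}u_j-\sigma_{j\ell}^*u_j^*).
\]
With $z_j=1-R_j^*/R_j$ we have
\[
\sum_\ell\Big(1-\frac{M_\ell^*}{M_\ell}\Big)\sigma_{j\ell}=z_j,\qquad
\sum_\ell\Big(1-\frac{M_\ell^*}{M_\ell}\Big)\sigma_{j\ell}^*
=1-\frac1{R_j^*}\sum_\ell c_{j\ell}\frac{(M_\ell^*)^2}{M_\ell}\le z_j .
\]
The last step is the Cauchy--Schwarz inequality $(R_j^*)^2\le R_j\sum_\ell c_{j\ell}(M_\ell^*)^2/M_\ell$. Using Eq.~(\ref{key}), we obtain
\begin{equation}\label{Vdot}
\dot V\le-\sum_\ell G_\ell\frac{(M_\ell-M_\ell^*)^2}{M_\ell}+\sum_j\big[W_jg_j-z_j(u_j-u_j^*)\big]
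\le-\sum_\ell G_\ell\frac{(M_\ell-M_\ell^*)^2}{M_\ell}.
\end{equation}
This proves Lyapunov stability.

\emph{4. Convergence.} By Eq.~(\ref{Vdot}), $|M-M^*|^2$ is integrable in time. By step 1, $M$ and $\dot M$ are uniformly continuous. Hence $M\to M^*$ and $\dot M\to0$ (Barbalat's lemma). Since the saturated state was arbitrary, $M^*$ is unique.

We now have $d\ln n_j/dt=g_j(R_j^*,n_j)+o(1)$. The set
\[
I_j=\{n_j^*\}\cup\{n\ge0:\ g_j(R_j^*,n)=0\}
\]
is a closed interval. The nonincreasing function $g_j(R_j^*,\cdot)$ is positive to its left and negative to its right. Given $\delta>0$, for large $t$ the variable $\ln n_j$ therefore moves toward $I_j$, at a speed bounded below, whenever $n_j$ is at distance at least $\delta$ from $I_j$. So this distance tends to zero.

Consequently any limit point $(\hat n,M^*)$ of the solution has $\hat n_j\in I_j$ and $\dot M=0$, and is a saturated state. The function (\ref{V}) built on this point is nonincreasing and tends to zero along a sequence of times. Thus it tends to zero, and the solution converges to $(\hat n,M^*)$. Finally, every saturated state has its $j$-th size in $I_j$, which is a single point if $g_j$ is strictly decreasing in $n$. $\square$

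\subsection{Extinction and ranking}

By Theorem 1, every positive solution of Eqs.~(\ref{kw}) tends to the state (\ref{stat}). Company $k$ survives if and only if $M^*>\lambda_k$, that is, if and only if $Q>F(\lambda_k)$. Explicitly, the condition is
\begin{equation}\label{surv}
Q>Q_k\equiv G\lambda_k+\lambda_k^2\sum_{j:\,\lambda_j<\lambda_k}\frac{\beta_j^2}{\gamma_j}(\lambda_k-\lambda_j).
\end{equation}
This has three consequences, valid for all $N$.

\smallskip\noindent
a) \emph{Survival respects the original hierarchy.} If a company survives, so does every company at least as strong. Its survival depends neither on its own $\gamma_k$ nor on those of equal or weaker rivals. This corrects the reading in Ref.~\cite{KW} that a strong company with a large $\gamma_k$ can be driven out by weaker ones. Its size becomes of order $1/\gamma_k$, but stays positive.

\smallskip\noindent
b) \emph{A company can eliminate exactly its weaker rivals.} Let $\lambda_i<\lambda_k$, and let $Q_k^{(i)}$ be $Q_k$ without the term $j=i$. If $Q\le Q_k^{(i)}$, company $k$ disappears for every $\gamma_i$. Otherwise it disappears if and only if
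\begin{equation}\label{thr}
\gamma_i\le\frac{\beta_i^2\lambda_k^2(\lambda_k-\lambda_i)}{Q-Q_k^{(i)}} .
\end{equation}
By a), the rivals are lost in order, starting with the weakest.

\smallskip\noindent
c) \emph{As one $\gamma_i$ varies, each pair of surviving companies exchanges places at most once.} We may assume that $i$ survives, since otherwise nothing changes. As $\gamma_i$ decreases from $\infty$ to $0$, $M^*$ decreases strictly to $\lambda_i$. The rivals' sizes do not increase, so
\[
\beta_in_i^*=Q/M^*-G-\sum_{j\ne i}\beta_jn_j^*
\]
increases strictly. Thus $i$ passes each rival at most once. The order of two surviving rivals is that of the straight lines $(\beta_j/\gamma_j)(M-\lambda_j)$ at $M=M^*$, and two lines cross at most once.

There are therefore at most $N(N-1)/2$ exchanges, and this number is attained. Take $i=1$, $\lambda_1<\dots<\lambda_N$ and $\beta_2/\gamma_2<\dots<\beta_N/\gamma_N$. Any two of the rivals' lines then cross at a positive height. For large $Q$, the value of $M^*$ starts above all the crossing points and all the $\lambda_j$, and then sweeps through them. Meanwhile company 1 goes from last place to sole survivor.

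\subsection{Cycles}

We now show that the convexity in (A3) marks a real boundary. A \emph{Monod company} will mean Eq.~(\ref{fam}) with positive constants $A,B$ and $q=0$. For $q\ge0$, let $\mathcal C_q$ be the family of companies with
\[
g=\beta R-\alpha-\gamma n^pR^{-q},\qquad u=\beta Rn,\qquad \alpha,\beta,\gamma,p>0 .
\]
We say that a market converges if all its positive solutions do.

\smallskip
\noindent\textbf{Theorem 2.} \emph{a) All markets formed from $\mathcal C_q$ and Monod companies converge if and only if $q\le1$.}

\emph{b) Let $f\in C^2[0,\infty)$ satisfy $f(0)=0$, $f'>0$ and $f''\le0$. Consider the companies with $g=f(R)-\alpha-\gamma n^p$ and $u=Rn$, where $\alpha,\gamma,p>0$. All markets formed from these and Monod companies converge if and only if $-Rf''(R)/f'(R)\le2$ for all $R>0$.}

\emph{c) For all sufficiently large $q$, there is a market formed from $\mathcal C_q$ alone that does not converge.}

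\emph{In each case of failure there is an example with one resource and two companies, both with $\gamma>0$, that coexist on an orbitally asymptotically stable cycle.}

\smallskip
As in Ref.~\cite{SW}, we perturb a conservative oscillator formed by the resource and one company. The other company exploits the fluctuations through the curvature of its growth law, as in the mechanism of Armstrong and McGehee \cite{AM}. The cycles of Ref.~\cite{SW} have small amplitude and appear numerically to be saddles. Here intracompetition makes the cycles stable, and reaching every $q>1$ requires us to allow large amplitudes.

Let $h,a,b,v$ be $C^2$ functions on an open interval containing $\xi_0$, with $h(\xi_0)=0$ and $h',b,v>0$. Assume that $H(\xi)=\int_{\xi_0}^\xi h$ tends to infinity at both ends of the interval. We consider, for $x,y>0$,
\begin{equation}\label{osc}
\dot\xi=1-x-\varepsilon\big[\kappa(\xi-\xi_0)+v(\xi)y^{1/p}\big],\qquad
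\dot x=x\,h(\xi),\qquad
\dot y=s\,y\,[a(\xi)-b(\xi)y].
\end{equation}
For $\varepsilon=0$ the first two equations conserve $E=H(\xi)+x-1-\ln x$. Each level $E>0$ is a closed orbit, of period $T(E)$. We write $\langle\cdot\rangle_E$ for the time average on it, and note that $\langle h\rangle_E=0$. We put
\[
\eta(E)=\frac{\langle a\rangle_E}{\langle b\rangle_E},\qquad \eta_0=\frac{a(\xi_0)}{b(\xi_0)} .
\]

\noindent\textbf{Lemma 2.} \emph{Suppose that $\eta_0>0$, that $a/b\ge\eta_0$ for $\xi\ge\xi_0$, and that $\eta(E)<\eta_0$ for some $E>0$. Then there are $s,p,\kappa,\varepsilon>0$ for which Eqs.~(\ref{osc}) have a periodic orbit with both nontrivial Floquet multipliers in $(0,1)$.}

\smallskip
\noindent\emph{Proof.} The function $\eta$ is continuous and tends to $\eta_0$ as $E\to0$. We can therefore choose $0<E_1<E_2$ with $\eta_0>\eta(E_1)>\eta(E_2)$ and $\eta>0$ on $[E_1,E_2]$.

For $\varepsilon=0$ the equation for $1/y$ is linear. On each orbit with $E\in[E_1,E_2]$ it has the positive periodic solution
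\[
\frac1{y_E(t)}=\frac{s}{1-\Lambda(E)}\int_0^{T}b(\xi(t-\tau))\exp\Big(-s\int_{t-\tau}^ta(\xi(t'))\,dt'\Big)d\tau,
\qquad \Lambda(E)=e^{-sT\langle a\rangle_E}<1 .
\]
As $s\to0$, $y_E\to\eta(E)$ uniformly in $t$. We fix $s$ so that $\max y_{E_2}<\max y_{E_1}<\eta_0$.

At a maximum of $y_{E_1}$ we have $a/b=y_{E_1}<\eta_0$, so that $\xi<\xi_0$ and $h<0$. By compactness there is a number $\bar y$, strictly between the two maxima, such that $-hv$ is bounded below by a positive constant wherever $y_{E_1}\ge\bar y$. Define
\[
D(E)=\int_0^Th\,(\xi-\xi_0)\,dt>0,\qquad P(E)=-\frac1{D(E)}\int_0^Th\,v\,y_E^{1/p}\,dt .
\]
As $p\to0$, the quantity $(y_E/\bar y)^{1/p}$ is bounded by $1$ where $y_E\le\bar y$, and diverges where $y_E>\bar y$. Therefore
\[
\bar y^{-1/p}P(E_1)\to+\infty,\qquad \bar y^{-1/p}P(E_2)\to0 .
\]
We fix $p$ so that $P(E_1)>\max\{0,P(E_2)\}$. By the mean value theorem there is $E_0\in(E_1,E_2)$ with $P(E_0)>0$ and $P'(E_0)<0$. We set $\kappa=P(E_0)$.

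Now take the transversal section $x=1$, $\xi>\xi_0$, and place the time origin of $y_E$ on it. In the coordinates $E$ and $\zeta=1/y-1/y_E(0)$, the return map has the form
\[
(E,\zeta)\mapsto\big(E+\varepsilon\Phi(E,\zeta,\varepsilon),\ \Lambda(E)\zeta+\varepsilon\Psi(E,\zeta,\varepsilon)\big),
\]
with $\Phi$ and $\Psi$ of class $C^1$ near $(E_0,0,0)$. Since $\dot E=-\varepsilon h[\kappa(\xi-\xi_0)+vy^{1/p}]$, we have $\Phi(E,0,0)=D(E)[P(E)-\kappa]$.

For $\varepsilon\ne0$ the fixed points solve $\Phi=0$ and $(\Lambda-1)\zeta+\varepsilon\Psi=0$. These equations hold at $(E_0,0,0)$. Their Jacobian in $(E,\zeta)$ is triangular there, with nonzero diagonal entries $D(E_0)P'(E_0)$ and $\Lambda(E_0)-1$. The implicit function theorem gives a fixed point with $E-E_0$ and $\zeta$ of order $\varepsilon$. At this point both off-diagonal entries of the derivative of the return map are $O(\varepsilon)$. Its eigenvalues are thus
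\[
\Lambda(E_0)+O(\varepsilon)\qquad\text{and}\qquad1+\varepsilon D(E_0)P'(E_0)+o(\varepsilon).
\]
Both lie in $(0,1)$ for small $\varepsilon>0$. $\square$

\smallskip
Such a cycle is hyperbolic. It persists, and remains stable, under perturbations of the equations that are $C^1$-small in its neighborhood.

\smallskip
\noindent\emph{Proof of Theorem 2.} The ``if'' parts follow from Theorem 1. For a), admissibility was checked in Section II. For b), (A1) is clear, (A2) holds with $Y=f'(0)$ and $d=\alpha$, and (A3) follows from
\begin{equation}\label{second}
\frac{d^2}{dw^2}f(1/w)=R^3(Rf''+2f'),\qquad \frac{d^2}{dw^2}\big[wf(1/w)\big]=R^3f'' .
\end{equation}

For the converses we take $\xi=M\in(0,\infty)$, $h=1-\xi_0/M$ and $v=M$, and first verify the hypotheses of Lemma 2.

In case a), with $q>1$, we take $\xi_0=1$, $a=M-1/2$ and $b=M^{-q}$. Then $a/b\ge\eta_0=1/2$ for $M\ge1$. It remains to estimate $\eta(E)$ on the large orbits
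\[
(M-1-\ln M)+(x-1-\ln x)=E\ge2 .
\]
Both $M$ and $x$ lie in $[e^{-E-1},2E+2]$, and $\min M\le e^{-E}$. At each time at least one of them is outside $[1/2,2]$, so
\[
|\dot M|+|d\ln x/dt|=|1-x|+|1-1/M|\ge1/2 .
\]
The total variations of $M$ and $\ln x$ over a period are $O(E)$. Hence $T=O(E)$ and $\int_0^TM\,dt=O(E^2)$. On the other hand, $0<\dot M<1$ on the rising arc, which gives
\[
\int_0^TM^{-q}dt\ge\int_{e^{-E}}^1M^{-q}dM=\frac{e^{(q-1)E}-1}{q-1}.
\]
Therefore $\eta(E)<\eta_0$ for large $E$.

In case b) we choose $\xi_0$ with $\xi_0f''(\xi_0)+2f'(\xi_0)<0$, and take $a=f-f(\xi_0)/2$ and $b=1$. Then $\eta_0>0$ and $a/b$ is increasing. By Eq.~(\ref{second}), $f$ is strictly concave in $1/M$ near $\xi_0$. The identity $\langle h\rangle_E=0$ says that $\langle1/M\rangle_E=1/\xi_0$. Jensen's inequality then gives $\eta(E)<\eta_0$ for small $E$.

In both cases we fix $s,p,\kappa,\varepsilon$ by Lemma 2 and put $r=s/p$. We build a market with $G=\varepsilon\kappa/r$, $Q=(1+\varepsilon\kappa\xi_0)/r$ and the two companies
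\begin{align*}
g_1&=a(M)-(r/\varepsilon)^p\,n_1^p\,b(M), & u_1&=Mn_1,\\
g_2&=\frac{mM}{K+M}-\frac{\xi_0}{rK}, & u_2&=\frac{mMn_2}{K+M},\qquad m=\frac{K+\xi_0}{rK}.
\end{align*}
The first belongs to the required family and the second is a Monod company. In the variables $y=(rn_1/\varepsilon)^p$ and $x=rmn_2$, with time $t/r$, the equations become
\[
\dot M=1-\frac{xM}{K+M}-\varepsilon\big[\kappa(M-\xi_0)+My^{1/p}\big],\qquad
\dot x=x\,\frac{M-\xi_0}{K+M},\qquad \dot y=sy(a-by).
\]
As $K\to0$ they tend to Eqs.~(\ref{osc}) in $C^1$ near the cycle. The stable cycle therefore exists for small $K>0$.

For c) we apply Lemma 2 on the real line, with $\xi_0=0$, $h=\xi$, $a=1/2$, $b=e^{-\xi}$ and $v=1$. Here $a/b$ is increasing. Since $\langle\xi\rangle_E=0$, we have $\langle e^{-\xi}\rangle_E>1$, and so $\eta(E)<\eta_0$. With the resulting $s,p,\kappa,\varepsilon$ we choose
\[
\beta_1=2\alpha_1=s/p,\quad \gamma_1=\beta_1(q\beta_1/\varepsilon)^p,\quad \beta_2=\alpha_2=q,\quad G=\varepsilon\kappa,\quad Q=G+1/q ,
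\]
and for the moment $\gamma_2=0$. In the variables $\xi=q(M-1)$, $x=q\beta_2n_2$ and $y=(q\beta_1n_1/\varepsilon)^p$ we obtain
\[
\dot\xi=1-\varepsilon\kappa\xi-(x+\varepsilon y^{1/p})\Big(1+\frac\xi q\Big),\qquad
\dot x=x\xi,\qquad
\dot y=sy\Big[\frac12+\frac\xi q-y\Big(1+\frac\xi q\Big)^{-q}\Big].
\]
These equations tend to Eqs.~(\ref{osc}) in $C^1$ near the cycle as $q\to\infty$, so the cycle exists for all large $q$.

In all three cases, the cycle persists when the second company is given a sufficiently small $\gamma_2>0$. $\square$

\section{Conclusions}

The long-time behavior of the Kuperman--Wio market is now determined for every number of companies and all positive parameter values. The ratios $\beta_j/\alpha_j$ fix the order of extinction. The parameters $\gamma_j$ fix how many companies survive, through Eq.~(\ref{surv}), and how the survivors are ranked. Convergence does not depend on the special form of that model. It holds for any mixture of admissible companies on any number of substitutable resources, and it can fail once the intracompetitive loss depends on wealth through a power steeper than $1/M$.

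Three limitations remain. Our cycles are obtained for small $p$, so we have not decided whether the case $p=1$, $q>1$ can oscillate. We have shown that the convexity of $g$ is sharp, but make no such claim for the concavity of $g/u$. Lastly, the parameters were constant throughout, and the fluctuating efficiencies proposed in Ref.~\cite{KW} require a separate analysis.

\begin{thebibliography}{99}
\bibitem{KW} M. Kuperman and H. S. Wio, \emph{Competition among companies: coexistence and extinction}, arXiv:cond-mat/0202088 (2002).
\bibitem{Hsu} S.-B. Hsu, SIAM J. Appl. Math. \textbf{34}, 760 (1978).
\bibitem{WL} G. S. K. Wolkowicz and Z. Lu, SIAM J. Appl. Math. \textbf{52}, 222 (1992).
\bibitem{SM} T. Sari and F. Mazenc, Math. Biosci. Eng. \textbf{8}, 827 (2011).
\bibitem{SW} J. Shi and Y. Wu, \emph{A counterexample to competitive exclusion in a chemostat with unequal removal rates}, arXiv:2612.45542.
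\bibitem{WL2} G. S. K. Wolkowicz and Z. Lu, J. Biomath. \textbf{13}, 282 (1998).
\bibitem{DAS} P. De Leenheer, D. Angeli and E. D. Sontag, J. Math. Anal. Appl. \textbf{319}, 48 (2006).
\bibitem{LMR} C. Lobry, F. Mazenc and A. Rapaport, C. R. Math. Acad. Sci. Paris \textbf{340}, 199 (2005).
\bibitem{LM} C. Lobry and F. Mazenc, Electron. J. Differential Equations \textbf{2007}, No.~125 (2007).
\bibitem{KTVW} V. Kozlov, V. Tkachev, S. Vakulenko and U. Wennergren, \emph{Global stability and persistence of complex foodwebs}, arXiv:1712.02995.
\bibitem{BMW} M. M. Ballyk, C. C. McCluskey and G. S. K. Wolkowicz, J. Math. Biol. \textbf{51}, 458 (2005).
\bibitem{CJM} N. Champagnat, P.-E. Jabin and S. M\'el\'eard, \emph{Adaptation in a stochastic multi-resources chemostat model}, arXiv:1302.0552.
\bibitem{Har} G. W. Harrison, J. Math. Biol. \textbf{8}, 159 (1979).
\bibitem{Kor} A. Korobeinikov, Bull. Math. Biol. \textbf{69}, 1871 (2007).
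\bibitem{AM} R. A. Armstrong and R. McGehee, Am. Nat. \textbf{115}, 151 (1980).
\end{thebibliography}

\end{document}
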